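\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ko}{{\mathcal O}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\gotha}{{\mathfrak a}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\FS}{{\rm FS}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Intersections on symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to Y$ be a birational contraction of a projective irreducible
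symplectic manifold of dimension $2n$. We show that the images of subvarieties
$V_1,\dots,V_r$ of $X$ meet in dimension at least $n-\sum\codim V_i$ at every
common point, even if the $V_i$ themselves are disjoint. The bound is attained.
It gives an inequality of Frankel type for the relevant symplectic leaves of
$Y$. We also prove a global intersection theorem which needs no symplectic
resolution.
\end{abstract}

\maketitle

\section{The subvarieties of a symplectic variety}

On a singular variety, large subvarieties can have very little in common. The
codimension of an intersection is subadditive on a manifold, but already on a
Gorenstein cone with a crepant resolution two divisors may meet in a single
point, whatever the dimension.

Symplectic varieties in the sense of Beauville \cite{B} are much more rigid.
Kaledin showed that they are stratified by finitely many symplectic leaves and
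that their symplectic resolutions are semismall \cite{K}. For O'Grady's moduli
spaces the leaves form a chain, and Lehn and Sorger resolved the singularities
by blowing up the closure of the leaf of codimension two \cite{LS}. In general
several leaves, none contained in the closure of another, can abut on the same
point, and one would like to know how they are placed with respect to each
other. A resolution does not answer this question directly: subvarieties whose
images meet may pass through different parts of a fibre.

We prove that a contraction of an irreducible symplectic manifold of dimension
$2n$ nevertheless obeys the intersection inequality of a manifold of dimension
$n$.

\begin{theorem}\label{th:main}--- Let $X$ be a projective irreducible
holomorphic symplectic manifold of dimension $2n$ and let $\pi:X\to Y$ be a
birational morphism onto a normal projective variety. Let $U\subset Y$ be open
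in the classical topology, and let $V_1,\dots,V_r$ be irreducible closed
analytic subsets of $\pi^{-1}(U)$. Then at every point $y$ of
$\pi(V_1)\cap\dots\cap\pi(V_r)$ one has
$$
\dim_y\big(\pi(V_1)\cap\dots\cap\pi(V_r)\big)\ \geq\ n-\sum_{i=1}^r\codim V_i .
$$
\end{theorem}

Nothing is assumed about the deformation type or the second Betti number of
$X$, or about the singularities of the $V_i$. For example, fewer than $n$ Weil
divisors never cut out an isolated point of $Y$. Equality occurs for every
$n\geq2$ (Section \ref{sec:models}).

Recall that the closure $W$ of a leaf is \emph{relevant} if it is the image of
an irreducible subvariety of $X$ of codimension $\frac12\codim W$. The theorem
gives at once:

\begin{corollary}\label{cor:leaves}--- If the intersection of relevant leaf
closures $W_1,\dots,W_r$ of $Y$ has an isolated point, then
$\sum\codim W_i\geq\dim Y$. For two leaves this reads
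$\dim W_1+\dim W_2\leq\dim Y$.
\end{corollary}

Most singular moduli spaces of sheaves on a $K3$ surface have no symplectic
resolution \cite{KLS}. For such varieties we obtain a global statement. Call a
projective symplectic variety $(Y,\sigma)$ \emph{irreducible} if $\sigma$
generates the algebra of holomorphic forms on a resolution. This holds for the
varieties of Theorem \ref{th:main}, and for the moduli spaces $M_v$ with
$\langle v,v\rangle>0$ on a $K3$ surface with a generic polarization \cite{PR}.
For an irreducible subvariety $Z\subset Y$ let $2\rho(Z)$ be the generic rank of
the form induced by $\sigma$ on $Z$ (see Section \ref{sec:global}).

\begin{theorem}\label{th:global}--- Let $Y$ be an irreducible projective
symplectic variety of dimension $2n$ and let $Z_1,Z_2\subset Y$ be irreducible
closed subvarieties with $\rho(Z_1)+\rho(Z_2)\geq n$. Then $Z_1\cap Z_2$ is not
empty, and one of its irreducible components $Z$ satisfies
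$$
\rho(Z)\geq\rho(Z_1)+\rho(Z_2)-n .
$$
In particular, two leaf closures whose dimensions add up to at least $\dim Y$
always meet.
\end{theorem}

The method of proof of Theorem \ref{th:main} goes back to Frankel \cite{F}, who
used the second variation of a shortest geodesic to make submanifolds of a
positively curved manifold meet. Goldberg and Kobayashi extended it to positive
bisectional curvature \cite{GK}, and Marchiafava to quaternionic submanifolds of
positive quaternionic K\"ahler manifolds \cite{M}. A hyperk\"ahler metric has no
such positivity, and our subvarieties are only complex. What remains true is
that the curvature term vanishes after summation over a quaternionic line. The
missing strict inequality comes from a function which is plurisubharmonic in the
quaternionic sense of Alesker and Verbitsky \cite{AV}. We construct it from a
harmonic form, as Verbitsky does in his vanishing theorem \cite{V}. Ricci-flat
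metrics were applied to the local structure of symplectic singularities by
Namikawa and Odaka \cite{NO}; see \cite{XZ} and \cite{O} for the proof that all
these singularities are conical. The use of Hodge theory to detect the rank of
$\sigma$ on a subvariety is familiar from the work of Voisin \cite{Vo}.

These results fall short of the statement that we expect, namely that
codimension is subadditive on every component of an intersection of leaf
closures in every symplectic variety. Corollary \ref{cor:leaves} needs a
resolution, relevant leaves and an isolated point, and Theorem \ref{th:global}
controls only one component. Without any such hypothesis we can prove the
expected statement only when one of the two leaves has codimension two
(Appendix A). The general case remains open.

The proof is organized as follows. We begin with three models, which show what
can be hoped for. We then compute the second variation of a star of geodesics in
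a hyperk\"ahler manifold (Proposition \ref{prop:variation}). Next we show that
$X$ carries hyperk\"ahler metrics for which a given fibre of $\pi$ is
arbitrarily small, while $\pi$ stays uniformly Lipschitz (Proposition
\ref{prop:small}). If the theorem failed, a suitably perturbed sum of squared
distances would have an interior minimum for such a metric, and the second
variation forbids this. Theorem \ref{th:global} is independent of these
arguments and rests on Serre duality.

\section{Three models}\label{sec:models}

Let $Y$ be the anticanonical cone over $\IP^1\times\IP^{2n-2}$. It has dimension
$2n$, and the total space of the canonical bundle is a crepant resolution. The
cones over two fibres of the projection to $\IP^1$ are divisors which meet only
in the vertex. So Theorem \ref{th:main} is not a general property of crepant
resolutions.

Next let $\pi:T^*\IP^n\to Y$ be the contraction of the zero section. This is the
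local model for the contraction of a Lagrangian projective space. Choose
disjoint linear subspaces of $\IP^n$ of codimensions $a$ and $b$ with $a+b=n+1$,
and let $V_1,V_2$ be their preimages in $T^*\IP^n$. They are disjoint, and their
images meet in the vertex alone. So for $n\geq2$ the intersection inequality of
a manifold of dimension $2n$ fails on $Y$.

Finally let $\overline S$ be a projective $K3$ surface with two nodes $p$ and
$q$, and let $S$ be its minimal resolution, with exceptional curves $C_p$ and
$C_q$. Consider
$$
\pi:X=S^{[n]}\longrightarrow Y=\Sym^n\overline S .
$$
For $1\leq a,b\leq n$ let $V_1$ be the closure of the locus of reduced
subschemes with $a$ points on $C_p$, and define $V_2$ in the same way with $b$
points on $C_q$. These varieties have codimensions $a$ and $b$. Their images
consist of the cycles containing $a\,p$, respectively $b\,q$. They are relevant
leaf closures, of dimensions $2n-2a$ and $2n-2b$. If $a+b=n$, the images meet in
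the single point $a\,p+b\,q$, and equality holds in Theorem \ref{th:main} and
Corollary \ref{cor:leaves}. If $a+b=n+1$, they are disjoint, so the hypothesis
of Theorem \ref{th:global} cannot be weakened.

\section{Reminder on hyperk\"ahler metrics and the second variation}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$,
with complex structure $I$. By Yau's theorem each K\"ahler class contains a
Ricci-flat metric $g$. Its holonomy is ${\rm Sp}(n)$, so there are parallel
orthogonal complex structures $J$ and $K=IJ=-JI$. We write $\omega_I$,
$\omega_J$, $\omega_K$ for the K\"ahler forms and $d(\cdot,\cdot)$ for the
distance.

For a smooth real function $u$ and a tangent vector $v$ put
$$
\Delta_vu=\sum_{w\in\{v,Iv,Jv,Kv\}}\Hess u(w,w).
$$
Let $d^cu=-du\circ I$. As the metric is K\"ahler,
$dd^cu(v,Iv)=\Hess u(v,v)+\Hess u(Iv,Iv)$. For a real $2$-form $\alpha$ define
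\begin{equation}\label{eq:trace}
\tr_v\alpha=\alpha(v,Iv)+\alpha(Jv,IJv)=(\alpha-J^*\alpha)(v,Iv),
\end{equation}
where $J^*\alpha=\alpha(J\,\cdot,J\,\cdot)$. Then $\Delta_vu=\tr_v(dd^cu)$.

\begin{lemma}\label{lem:harmonic}--- Let $\alpha$ be a real harmonic
$(1,1)$-form with $\int_X\alpha\wedge\omega_I^{2n-1}>0$. There is a constant
$c>0$ such that $\tr_v\alpha=c\,|v|^2$ for all tangent vectors $v$.
\end{lemma}

\begin{proof} Since $g$ is K\"ahler for $J$, the form $\beta=\alpha-J^*\alpha$
is harmonic. It satisfies $J^*\beta=-\beta$, so it is the real part of a
holomorphic $2$-form on $(X,J)$. Such a form is parallel, hence a constant
multiple of $\omega_K+i\omega_I$. Thus $\beta=c\,\omega_I+c'\omega_K$ with real
constants $c,c'$, and \eqref{eq:trace} gives $\tr_v\alpha=c\,|v|^2$. Summing over
an orthonormal quaternionic basis, we find that the trace of $\alpha$ with
respect to $\omega_I$ is $nc$. The hypothesis therefore implies $c>0$.
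\end{proof}

We write $R(a,b,c,d)=g(R(a,b)c,d)$ for the curvature tensor.

\begin{lemma}\label{lem:curvature}--- For tangent vectors $v,\tau$ at the same
point,
$$
\sum_{w\in\{v,Iv,Jv,Kv\}}R(w,\tau,\tau,w)=0 .
$$
\end{lemma}

\begin{proof} On a K\"ahler manifold the Bianchi identity gives
$$
R(v,\tau,\tau,v)+R(Iv,\tau,\tau,Iv)=R(v,Iv,I\tau,\tau).
$$
Replace $v$ by $Jv$. As $J$ is parallel, $R(Ja,Jb)=R(a,b)$, and the right-hand
side becomes $-R(Jv,JIv,I\tau,\tau)=-R(v,Iv,I\tau,\tau)$. Now add the two
identities.
\end{proof}

The next proposition is the place where the number $n$ enters.

\begin{proposition}\label{prop:variation}--- Let $V_1,\dots,V_r$ be locally
closed complex submanifolds of $(X,I)$ with $\sum\codim V_i<n$. Let
$(x,x_1,\dots,x_r)$ be a local minimum on $X\times V_1\times\dots\times V_r$ of
$$
\sum_{i=1}^r\Big(\tfrac12\,d(x,x_i)^2+u_i(x_i)\Big),
$$
where $u_i$ is a smooth function on a neighbourhood of $x_i$ in $X$. Then there
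are unit vectors $v_i\in T_{x_i}X$ with $\sum_i\Delta_{v_i}u_i\geq0$.
\end{proposition}

\begin{proof} Choose shortest geodesics $\gamma_i:[0,1]\to X$ from $x$ to $x_i$;
they may be constant. Put $k_i=\codim V_i$. The subspace
$$
Q_i=T_{x_i}V_i\cap J\,T_{x_i}V_i
$$
is stable under $I$ and $J$ and has complex codimension at most $2k_i$. It is
therefore a quaternionic subspace of quaternionic codimension at most $k_i$.
Transport the $Q_i$ to $T_xX\cong\IH^n$ along the $\gamma_i$. Parallel transport
is quaternionic linear and $\sum k_i<n$, so the resulting subspaces have a unit
vector $v$ in common. Let $v_i\in Q_i$ be its transport to $x_i$.

Fix $w\in\{v,Iv,Jv,Kv\}$ and let $w_i$ be the parallel field along $\gamma_i$
with $w_i(0)=w$. Then $w_i(1)$ is tangent to $V_i$. Choose a variation
$\gamma_{i,s}$ of $\gamma_i$ with variation field $w_i$ such that
$\gamma_{i,s}(0)=\exp_x(sw)$ and such that $s\mapsto\gamma_{i,s}(1)$ is a
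geodesic of $V_i$ for the induced metric. At $s=0$ the first curve has
acceleration zero. The second has acceleration $b_i(w)={\rm II}_i(w_i(1),w_i(1))$,
where ${\rm II}_i$ is the second fundamental form of $V_i$.

The energy of a path bounds half the squared distance between its ends, with
equality for $\gamma_i$. Hence
$$
s\longmapsto\sum_i\Big(\tfrac12\int_0^1|\dot\gamma_{i,s}|^2
+u_i(\gamma_{i,s}(1))\Big)
$$
has a local minimum at $s=0$. Since the $w_i$ are parallel, the second variation
formula gives
\begin{multline*}
0\leq\sum_i\Big(-\int_0^1R(w_i,\dot\gamma_i,\dot\gamma_i,w_i)
+g\big(b_i(w),\dot\gamma_i(1)+\nabla u_i\big)\\
+\Hess u_i(w_i(1),w_i(1))\Big).
\end{multline*}
Add these inequalities for the four values of $w$. The curvature terms cancel by
Lemma \ref{lem:curvature}. As $V_i$ is a complex submanifold,
$b_i(Iw)=-b_i(w)$, so the middle terms cancel too. What is left is
$\sum_i\Delta_{v_i}u_i\geq0$.
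\end{proof}

\section{The metric near a fibre}

Let $\pi:X\to Y$ be as in Theorem \ref{th:main}. It is a crepant resolution and
an isomorphism over $Y_\reg$. Fix an embedding $Y\subset\IP^N$, and normalize
the Fubini--Study form so that $\omega_\FS=dd^c\log(1+|z|^2)$ in an affine
chart. Fix a K\"ahler form $\omega'$ on $X$. For $0<t\leq1$ let
$$
\omega_t=\pi^*\omega_\FS+t\,\omega'+dd^c\varphi_t,\qquad\sup\varphi_t=0,
$$
be the Ricci-flat K\"ahler form in its class and $g_t$ the corresponding
hyperk\"ahler metric. We use the following known facts.

\begin{enumerate}
\item[(a)] The functions $\varphi_t$ are bounded uniformly in $t$ (\cite{EGZ};
see also \cite{T}).
\item[(b)] The diameters of $(X,g_t)$ are bounded by a constant $D$. As $t\to0$,
the metrics $g_t$ converge smoothly on compact subsets of $Y_\reg$ to a metric
$g_0$ (Tosatti \cite{T}).
\item[(c)] The inclusion $Y_\reg\subset Y$ extends to a homeomorphism from the
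metric completion of $(Y_\reg,g_0)$ onto $Y$ (Song \cite{S}, Theorem 1.1 and its
proof, for projective Calabi--Yau varieties with a crepant resolution).
\end{enumerate}

\begin{proposition}\label{prop:small}--- There is a constant $C$ such that
$\pi:(X,g_t)\to(\IP^N,\omega_\FS)$ is $C$-Lipschitz for all $t$. For each
$y\in Y$, the diameter of the subset $\pi^{-1}(y)$ of $(X,g_t)$ tends to zero as
$t\to0$.
\end{proposition}

\begin{proof} The first assertion is the usual Schwarz lemma. Put
$h=\tr_{\omega_t}\pi^*\omega_\FS$ and $\Delta=\tr_{\omega_t}dd^c$. As $g_t$ is
Ricci-flat, the Chern--Lu inequality gives $\Delta\log h\geq-Bh$ where $h>0$,
with $B$ depending only on $\omega_\FS$. Moreover $\Delta\varphi_t\leq2n-h$. So
$$
\Delta\big(\log h-(B+1)\varphi_t\big)\geq h-2n(B+1).
$$
At a maximum of $\log h-(B+1)\varphi_t$ we thus have $h\leq2n(B+1)$. By (a), $h$
is bounded on $X$ independently of $t$.

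For the second assertion fix $0<\eta<D$. The volume form of $g_t$ is a constant
multiple of $(\sigma\wedge\overline\sigma)^n$, where $\sigma$ is the symplectic
form. The associated probability measure $\mu$ therefore does not depend on $t$.
By the Bishop--Gromov inequality every $g_t$-ball of radius $\eta$ has measure
at least $(\eta/D)^{4n}$. Choose a compact set $M\subset\pi^{-1}(Y_\reg)$ whose
complement has smaller measure. Then, for all $t$, every point of $X$ is at
$g_t$-distance at most $\eta$ from $M$.

Let $Y_\eta\subset Y$ be the set of points at Fubini--Study distance at most
$C\eta$ from $y$, and put $M_\eta=M\cap\pi^{-1}(Y_\eta)$. By the first
assertion, every point of $\pi^{-1}(y)$ is at distance at most $\eta$ from
$M_\eta$. Let $\theta(\eta)$ be the diameter of $Y_\eta$ in the completion of
$(Y_\reg,g_0)$. The set $M_\eta$ is compact in $Y_\reg$. Covering it by finitely
many small balls and joining their centres by almost shortest paths in $Y_\reg$,
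we see from (b) that $\limsup_{t\to0}\diam_{g_t}M_\eta\leq\theta(\eta)$. Hence
$$
\limsup_{t\to0}\ \diam_{g_t}\pi^{-1}(y)\leq2\eta+\theta(\eta).
$$
By (c), $\theta(\eta)$ tends to zero with $\eta$.
\end{proof}

\section{The minimum principle}

We keep the notation of the preceding section.

\begin{proposition}\label{prop:isolated}--- In the situation of Theorem
\ref{th:main}, suppose that $y$ is an isolated point of
$\pi(V_1)\cap\dots\cap\pi(V_r)$. Then $\sum\codim V_i\geq n$.
\end{proposition}

\begin{proof} Suppose that $\sum\codim V_i<n$. Choose an affine chart of $\IP^N$
with coordinates $z$ centred at $y$. Choose a radius $\ell>0$ so small that
$Y\cap\{|z|\leq\ell\}$ lies in $U$ and contains no point of $\bigcap\pi(V_i)$
other than $y$. Let $A\subset X$ be the preimage of this compact set, and put
$$
P=X\times(V_1\cap A)\times\dots\times(V_r\cap A).
$$
Let $\partial P\subset P$ be the compact set of tuples $(x,x_1,\dots,x_r)$ such
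that $|z(\pi(x_i))|=\ell$ for some $i$. For each $i$ fix a point
$p_i\in V_i\cap\pi^{-1}(y)$.

\smallskip
\noindent\emph{Choice of the metric.} For a tuple in $\partial P$ the points
$\pi(x_1),\dots,\pi(x_r)$ are not all equal. By compactness there is $a>0$ such
that two of them are always at Fubini--Study distance at least $a$. Put
$m=a^2/4C^2$ and
$$
E(x,x_1,\dots,x_r)=\tfrac12\sum_id(x,x_i)^2 .
$$
For each of the metrics $g_t$ and each tuple in $\partial P$, Proposition
\ref{prop:small} gives indices $i,j$ with $d(x_i,x_j)\geq a/C$. Thus
\begin{equation}\label{eq:boundary}
E\geq\tfrac14\,d(x_i,x_j)^2\geq m\qquad\text{on }\partial P .
\end{equation}
By the same proposition we can fix $t$ so small that
\begin{equation}\label{eq:inside}
E(p_1,p_1,\dots,p_r)<m/2 .
\end{equation}
From now on $g=g_t$.

\smallskip
\noindent\emph{Choice of the perturbation.} The harmonic representative of the
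class of $\pi^*\omega_\FS$ has the form $\pi^*\omega_\FS+dd^c\phi$ with $\phi$
smooth on $X$. Near $A$ it equals $dd^c\psi$, where
$\psi=\log(1+|z\circ\pi|^2)+\phi$. By Lemma \ref{lem:harmonic} there is $c>0$
with
\begin{equation}\label{eq:psi}
\Delta_v\psi=c\qquad\text{for every unit vector $v$ at a point of $A$.}
\end{equation}

We must also keep away from the singular points of the $V_i$. Let $L$ be a
sufficiently high power of an ample line bundle on $X$. As $A$ is the preimage
of a Stein compact set under a projective morphism, the ideal sheaf of the
singular locus of $V_i$, twisted by $L$, is generated by its sections over a
neighbourhood of $A$. So there is a section $s_i$ of $L$ near $A$ which vanishes
on the singular locus of $V_i$, but not on the whole germ of $V_i$ at $p_i$.
Choose a Hermitian metric on $L$ with $\|s_i\|\leq1$ on $A$. Where $s_i\neq0$,
the form $-dd^c\log\|s_i\|^2$ is the restriction of a smooth form $\Theta$ on
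$X$, a multiple of the curvature of $L$.

By \eqref{eq:inside} there is a tuple $q=(q_0,q_1,\dots,q_r)\in P$ with
$E(q)<m/2$ and $s_i(q_i)\neq0$ for all $i$. Choose first $\delta>0$ and then
$\varepsilon>0$ such that
$$
r\delta\sup_A|\psi|<\frac m8,\qquad
-\varepsilon\sum_i\log\|s_i(q_i)\|^2<\frac m4,\qquad
\varepsilon\sup_{|v|=1}|\tr_v\Theta|<c\,\delta .
$$
Put
$$
u_i=-\delta\psi-\varepsilon\log\|s_i\|^2,\qquad
F=E+\sum_iu_i(x_i).
$$

\smallskip
\noindent\emph{The minimum.} The function $F:P\to(-\infty,+\infty]$ is
continuous and attains its minimum. By our choices $F(q)<7m/8$, whereas
$F>7m/8$ on $\partial P$ by \eqref{eq:boundary}. So the minimum is attained at a
tuple $(x,x_1,\dots,x_r)$ outside $\partial P$ with $s_i(x_i)\neq0$ for all $i$.
In particular $V_i$ is smooth at $x_i$, the function $u_i$ is smooth near $x_i$,
and the tuple is a local minimum of $F$ on
$X\times V_1\times\dots\times V_r$. Proposition \ref{prop:variation} provides
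unit vectors $v_i$ with $\sum\Delta_{v_i}u_i\geq0$. But \eqref{eq:psi} gives
$$
\Delta_{v_i}u_i=-c\,\delta+\varepsilon\tr_{v_i}\Theta<0
$$
for every $i$, a contradiction.
\end{proof}

\noindent{\sl End of the proof of Theorem} \ref{th:main}: Let $e$ be the
dimension of $\bigcap\pi(V_i)$ at $y$. There are $e$ hyperplane sections
$H_1,\dots,H_e$ of $Y$ through $y$ such that $y$ is isolated in
$\bigcap\pi(V_i)\cap\bigcap H_j$. For each $j$ let $V_{r+j}$ be an irreducible
component of the divisor $\pi^{-1}(H_j\cap U)$ which meets $\pi^{-1}(y)$. Then
$y$ is an isolated point of $\pi(V_1)\cap\dots\cap\pi(V_{r+e})$, and Proposition
\ref{prop:isolated} gives $e+\sum_{i\leq r}\codim V_i\geq n$. \qed

\section{The global intersection theorem}\label{sec:global}

In this section $(Y,\sigma)$ is an irreducible projective symplectic variety of
dimension $2n$ and $\widetilde Y\to Y$ is an arbitrary projective resolution.
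The singularities of $Y$ are rational and Gorenstein, and $\omega_Y\cong\ko_Y$
\cite{B}. Let
$$
s\in H^2(Y,\ko_Y)=H^2(\widetilde Y,\ko_{\widetilde Y})
$$
be the class of $\overline\sigma$. By Hodge symmetry, $H^{2j}(Y,\ko_Y)$ is a
line spanned by $s^j$ for $0\leq j\leq n$.

Let $Z\subset Y$ be closed and irreducible. Choose a smooth projective variety
$T$ with a morphism to $\widetilde Y$ such that $T$ maps onto $Z$. We define
$\rho(Z)$ as the largest $j$ for which $\sigma^j$ pulls back to a non-zero form
on $T$. Equivalently, it is the largest $j$ for which $s^j$ is non-zero in
$H^{2j}(T,\ko_T)$. Surjections between smooth projective varieties are injective
on these groups, so in the second description $T$ may be replaced by a
resolution of $Z$. Hence $\rho(Z)$ is independent of the choices, and
$2\rho(Z)\leq\dim Z$. If $Z$ meets $Y_\reg$, then $\rho(Z)\geq n-\codim Z$ by
linear algebra. If $Z$ is the closure of a leaf, the form induced by $\sigma$ is
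the symplectic form of the leaf \cite{K}, so $2\rho(Z)=\dim Z$.

For an arbitrary closed subset $Z$ let $\rho(Z)$ be the maximum over its
irreducible components, with $\rho(\emptyset)=-1$. We say that a class in
$H^i(Y,\ko_Y)$ is \emph{supported on} $Z$ if it comes from $H^i_Z(Y,\ko_Y)$.

\begin{lemma}\label{lem:support}--- For $0\leq j\leq n$, the class $s^{n-j}$ is
supported on $Z$ if and only if $j\leq\rho(Z)$.
\end{lemma}

\begin{proof} Let $Z_k$ be the $k$-th infinitesimal neighbourhood of $Z$. Then
$H^i_Z(Y,\ko_Y)$ is the direct limit of the groups $\Ext^i(\ko_{Z_k},\ko_Y)$. By
Serre duality the map
$$
\Ext^{2n-2j}(\ko_{Z_k},\ko_Y)\longrightarrow H^{2n-2j}(Y,\ko_Y)=\IC\,s^{n-j}
$$
is dual to the restriction $\IC\,s^j\to H^{2j}(Z_k,\ko_{Z_k})$. So $s^{n-j}$ is
supported on $Z$ if and only if $s^j$ is non-zero on some $Z_k$. This is
certainly the case if $j\leq\rho(Z)$.

Suppose now that $j>\rho(Z)$. As $Y$ is projective with rational singularities,
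$H^2(Y,\IC)\to H^2(Y,\ko_Y)$ is surjective (\cite{Ko}, Chapter 12). The image of
$H^2(Y,\IC)$ in $H^2(\widetilde Y,\IC)$ is thus a Hodge substructure containing
$[\overline\sigma]$. Lift $[\overline\sigma]$ to a class $\tilde s$ in the
summand $I^{0,2}$ of Deligne's splitting of $H^2(Y,\IC)$. This class maps to
$s$. The splitting is functorial and multiplicative, so $\tilde s^j|_Z$ lies in
$I^{0,2j}\subset H^{2j}(Z,\IC)$.

Let $\widetilde Z$ be the disjoint union of resolutions of the components of
$Z$. The pull-back of $\tilde s^j$ to $\widetilde Z$ has type $(0,2j)$, and it
vanishes because $j>\rho(Z)$. The kernel of
$H^{2j}(Z,\IC)\to H^{2j}(\widetilde Z,\IC)$ is the part of weight less than $2j$
(\cite{D}, Proposition 8.2.5), which meets $I^{0,2j}$ trivially. So
$\tilde s^j|_Z=0$. But $s^j|_{Z_k}$ is the image of this class under the map
induced by $\IC_Z\to\ko_{Z_k}$ in the classical topology. It therefore vanishes
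for all $k$.
\end{proof}

\noindent{\sl Proof of Theorem} \ref{th:global}: By the lemma,
$s^{n-\rho(Z_i)}$ is supported on $Z_i$. The cup product of these two classes is
supported on $Z_1\cap Z_2$. It equals $s^{n-j}$ with
$j=\rho(Z_1)+\rho(Z_2)-n\geq0$. The other implication of the lemma gives
$\rho(Z_1\cap Z_2)\geq j$. \qed

\medskip
When $Y=X$ is smooth, the theorem shows that any two subvarieties whose
codimensions add up to at most $n$ have a common point, exactly as in $\IP^n$.

\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}
\section{Appendix: The blow-up of a leaf of codimension two}

Let $Y$ be any symplectic variety. It need not be projective or have a
symplectic resolution. Let $\Sigma\subset Y$ be the closure of a leaf of
codimension two. The transverse singularity at a general point of $\Sigma$ is a
rational double point, so there is a divisor $E$ over $Y$ with centre $\Sigma$
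and discrepancy zero. Let $\gotha_k\subset\ko_Y$ be the ideal of functions
vanishing to order at least $k$ along $E$.

By \cite{BCHM}, Corollary 1.4.3, one can extract $E$ and no other divisor. By
the finite generation theorem of the same paper, one can then pass to the
relative ample model of $-E$,
$$
f:Y'=\Proj\bigoplus_{k\geq0}\gotha_k\longrightarrow Y .
$$
Thus $Y'$ is normal, $f$ is crepant, and $f$ is the blow-up of an ideal whose
zero set is $\Sigma$. For O'Grady's singularity this is the resolution of
\cite{LS}. The point of the following proof is that $f$ induces a crepant
modification of every leaf closure not contained in $\Sigma$.

\begin{proposition}--- Let $W\subset Y$ be the closure of a leaf. Then every
irreducible component of $\Sigma\cap W$ has codimension at most two in $W$.
\end{proposition}

\begin{proof} We may assume that $W\not\subset\Sigma$ and, after shrinking $Y$,
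that $Z=\Sigma\cap W$ is irreducible. As $f$ is crepant, the symplectic form of
$Y$ is non-degenerate on $Y'_\reg$ and defines a Poisson structure on $Y'$. The
strict transform of $W$ is a Poisson subvariety, since this can be checked at
its generic point. Its normalization $W'$ inherits a Poisson structure
\cite{K2}.

The normalization $W^\nu$ of $W$ is a symplectic variety (\cite{K}, Theorem
2.5). Its form $\tau$ pulls back under the birational morphism $W'\to W^\nu$ to
a regular form $\tau'$ on $W'_\reg$. Generically $\tau'$ is inverse to the
Poisson bivector. Both tensors are regular, so $\tau'$ is non-degenerate on all
of $W'_\reg$.

The preimage of $\Sigma$ in $W'$ is a non-empty divisor. Let $G$ be one of its
components and $Z'\subset W^\nu$ the image of $G$. At a general point of $G$
both $G$ and $W'$ are smooth, and $\tau'|_G$ has rank $\dim W-2$. On the other
hand, reflexive forms on klt varieties can be pulled back functorially along
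arbitrary morphisms, even those with image in the singular locus (\cite{Ke},
Theorem 5.2). So $\tau'|_G$ is generically the pull-back of a $2$-form on
$Z'_\reg$, and its rank is at most $\dim Z'$. As $Z'$ maps finitely to $Z$, we
obtain $\dim Z\geq\dim W-2$.
\end{proof}

\end{document}
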